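\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\U}{\mathsf U}
\newcommand{\Col}{\mathsf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\law}{\overset{(d)}{=}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

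\title{Covariant isomorphism theorems from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and L\'evy extended the isomorphism theorems of Dynkin, Eisenbaum, Le Jan, and Sznitman to vector bundles over graphs. We give a short proof of their theorems. Summing a geometric series yields Dynkin's identity, and Le Jan's identity is the trace of Dynkin's, integrated over a constant mass. The argument uses no heat semigroup, operator logarithm, determinant or time reversal, and is the same for real, complex and quaternionic bundles. It also covers colourings for which the negative part of the loop measure is infinite, a case missed by the original proof. The covariant Symanzik identity follows.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section*{Introduction}

The idea that a Euclidean field can be traded for a gas of random paths goes back to Symanzik \cite{Sym}. Brydges, Fr\"ohlich and Spencer \cite{BFSp} and Dynkin \cite{Dyn} turned it into exact identities, and others of the same family were found by Eisenbaum \cite{Eis}, Le Jan \cite{LJ} and Sznitman \cite{Szn}. Each of these \emph{isomorphism theorems} compares the square of a Gaussian free field with the time that certain random paths spend at each point.

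Kassel and L\'evy \cite{KL} discovered that the theorems survive when the field is a section of a vector bundle with a connection, provided that paths are weighted by their holonomy. Their most elaborate result, \cite[Theorem 6.6]{KL}, contains the theorems of Le Jan and Sznitman. To prove it, they expand the heat semigroup in a time-ordered series to obtain a covariant Feynman--Kac formula. They integrate this formula in two ways, to represent the inverse and the logarithm of the Laplacian, pass to determinants, and lift the outcome to coloured paths with the help of time reversal.

The purpose of this paper is to show that the inverse of the Laplacian suffices, and that it can be reached directly.

Let us describe the mechanism for a real bundle. Write $\Delta=\Id-P$ for the Laplacian, $H$ for a potential, $T(\gamma)$ for the holonomy along a path $\gamma$ twisted by $H$, and $\nu$ for the natural measure on paths. Under $\nu$, the holding times decouple. Integrating one of them produces a factor $R=(\Id+H)^{-1}$, and summing over one jump produces a factor $P$. Hence
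\[
\int T\,\dd\nu=\sum_{n\geq0}(RP)^nR=(\Delta+H)^{-1}.
\]
The right-hand side is the covariance of the field, so this is in substance Dynkin's theorem. Now add a constant mass $s$ to $H$. This multiplies $T(\gamma)$ by $e^{-s|\gamma|}$, where $|\gamma|$ is the lifetime of $\gamma$. If $Z_s$ is the partition function of the massive field $\Phi$, taking the trace gives
\[
-2\,\frac{\dd}{\dd s}\log Z_s=\Ex\|\Phi\|^2=\int e^{-s|\gamma|}\Tr T(\gamma)\,\dd\nu(\gamma).
\]
Integration over $s>0$ replaces $e^{-s|\gamma|}$ by $1/|\gamma|$. This is exactly the density of Le Jan's loop measure $\mu$ with respect to $\nu$ on loops, and his theorem follows.

\subsection*{Overview of the results}

Here is the simplest case of the main theorem. We write $\ell$ for local times.

\begin{theoremintro}\label{thm:intro}
Let $\Phi$ be the Gaussian free field of a real bundle with a connection. Let $\cL_+$ and $\cL_-$ be Poissonian ensembles of loops whose intensities are $\frac12\mu$ multiplied by the positive and the negative part of the trace of the holonomy. If $\cL_-$ is independent of $\Phi$, then
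\[
\big(\ell_x(\cL_+)\big)_x\law\big(\tfrac12\|\Phi_x\|^2+\ell_x(\cL_-)\big)_x .
\]
\end{theoremintro}

The full statement is Theorem \ref{thm:main}. It allows real, complex or quaternionic fibres, any orthogonal splitting of the fibres into colours, and any shift of the field. The same ingredients give the three other principal results of \cite{KL}, which are Theorems \ref{thm:Dynkin}, \ref{thm:Eisenbaum} and \ref{thm:Symanzik} below. Nothing proved in \cite{KL} is used. From outside we take only the formulas of Campbell and Wick, which are stated in Section \ref{sec:classical}.

We depart from the arXiv version of \cite{KL} on two points, both explained in Section \ref{sec:comments}. The negative part of the coloured loop measure is said there to be finite, but it need not be, so we prove the theorem with local times in $[0,\infty]$. Also, some constants have to be corrected when the bundle is not real. For real bundles, our formulas are those of \cite{KL}.

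\subsection*{Background and related works}

\subsubsection*{Other proofs}
The closest work is \cite{KL}, and we know of no other proof of the general theorem. All the definitions below come from that paper. Like its authors, and like Le Jan and Sznitman in the scalar case \cite{LJbook,Sznbook}, we complete a square in a Gaussian integral and conclude by Campbell's formula. What changes is the passage from paths to Gaussian integrals.

Lawler and Perlman \cite{LPe} proved Le Jan's theorem for scalar complex weights, using determinants and the re-rooting of discrete loops. Lawler and Panov \cite{LPa} gave a combinatorial proof for complex scalar fields, based on currents. Bauerschmidt, Helmuth and Swan \cite{BHS} derived the Dynkin, Eisenbaum and Ray--Knight theorems for the trivial connection from an integration by parts. Perruchaud and Sauzedde \cite{PS} obtained covariant Symanzik identities on manifolds by heat kernel methods.

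\subsubsection*{Origin of the ingredients}
The geometric series is the random walk expansion of Brydges, Fr\"ohlich and Spencer \cite{BFSp}; see \cite{BFSe} for expansions in a gauge field. Recovering a partition function by integrating its logarithmic derivative in the mass is a standard device. Fitzsimmons and Rosen \cite{FR} travel in the direction opposite to ours, from the loop soup to Dynkin's theorem, by means of the Palm formula. Eisenbaum \cite{Eis08} and Rosi\'nski \cite{Ros} showed that identities of Dynkin type, one for each coordinate, characterise infinite divisibility. We use only the sum of these identities over all coordinates. This is why we never have to re-root a loop, and why the signs of the weights play no part until the last step.

\subsection*{Organisation of the paper}

Section \ref{sec:setup} sets the notation, and Section \ref{sec:resolvent} sums the geometric series. Section \ref{sec:DE} treats the theorems of Dynkin and Eisenbaum, Section \ref{sec:LJS} those of Le Jan and Sznitman, and Section \ref{sec:Sym} Symanzik's identity. The whole proof of the main theorem consists of Lemma \ref{lem:resolvent}, formula \eqref{eq:c}, Proposition \ref{prop:mass}, and the half page that follows its statement.

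\section{Paths, bundles, and fields}\label{sec:setup}

\subsection{Measures on paths and loops}

Fix a finite connected graph, in which multiple edges and looping edges are permitted. An oriented edge $e$ goes from $\ul e$ to $\ol e$, has an inverse $e^{-1}\neq e$, and carries a conductance $\chi_e=\chi_{e^{-1}}>0$. Set $\lambda_x=\sum_{\ul e=x}\chi_e$ and $p_e=\chi_e/\lambda_{\ul e}$. A non-empty set of vertices is called the \emph{well}, and its complement $\U$ is assumed non-empty.

The random walk $X$ waits at each vertex for an exponential time of mean $1$, and then leaves along the edge $e$ with probability $p_e$. It reaches the well at a time $\zeta$ of finite expectation.

A \emph{path} is a sequence
\[
\gamma=((x_0,\tau_0),e_1,(x_1,\tau_1),\ldots,e_n,(x_n,\tau_n)),\qquad n\geq0,
\]
where $x_k\in\U$, $\tau_k\in(0,\infty)$, and $e_k$ goes from $x_{k-1}$ to $x_k$. It has $n$ \emph{jumps} and \emph{lifetime} $|\gamma|=\tau_0+\cdots+\tau_n$. It is a \emph{loop} if $x_n=x_0$.

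\begin{definition}
The \emph{path measure} $\nu$ and the \emph{loop measure} $\mu$ are given by
\[
\int F\,\dd\nu=\sum_{x\in\U}\Ex_x\int_0^\zeta F(X_{|[0,t)})\,\dd t,
\qquad
\dd\mu(\gamma)=\mathbf 1_{\{x_n=x_0\}}\frac{\dd\nu(\gamma)}{|\gamma|}.
\]
The restriction of $\nu$ to the paths from $x$ to $y$ is denoted by $\lambda_y\nu_{x,y}$.
\end{definition}

The measure $\nu$ is finite, with mass $\sum_x\Ex_x\zeta$. A completed holding time has density $e^{-\tau}$, and the holding time in progress exceeds $\tau_n$ with probability $e^{-\tau_n}$. So on the paths with given vertices and edges,
\begin{equation}\label{eq:density}
\dd\nu=p_{e_1}\cdots p_{e_n}\,e^{-\tau_0}\dd\tau_0\cdots e^{-\tau_n}\dd\tau_n .
\end{equation}

\subsection{Bundles and twisted holonomy}

Let $\K$ be $\R$, $\C$ or $\bH$, and let $\beta=\dim_\R\K$. A \emph{bundle} of rank $r$ assigns to each vertex a right $\K$-vector space $\F_x$ of dimension $r$, with an inner product $\langle\cdot,\cdot\rangle$ linear in the second variable. A \emph{connection} $h$ is a family of isometries $h_e:\F_{\ul e}\to\F_{\ol e}$ with $h_{e^{-1}}=h_e^{-1}$. A \emph{potential} $H$ is a family of self-adjoint operators $H_x$ on $\F_x$. Over $\bH$, the symbol $\Tr$ means the real part of the trace.

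The space of sections is $\Omega=\bigoplus_{x\in\U}\F_x$, with inner product $(f,g)=\sum_x\lambda_x\langle f_x,g_x\rangle$. On this space, define
\[
(Pf)_x=\sum_{\ul e=x,\ \ol e\in\U}p_e\,h_e^{-1}f_{\ol e},
\qquad
\Delta_{h,H}=\Id-P+H .
\]
Exchanging $e$ and $e^{-1}$ in $(g,Pf)=\sum_e\chi_e\langle g_{\ul e},h_e^{-1}f_{\ol e}\rangle$ shows that these operators are self-adjoint. Here and below, the index $H$ is dropped when $H=0$.

\begin{definition}
The \emph{twisted holonomy} of a path $\gamma$ is
\[
T_{h,H}(\gamma)=e^{-\tau_0H_{x_0}}\,h_{e_1}^{-1}\,e^{-\tau_1H_{x_1}}\cdots h_{e_n}^{-1}\,e^{-\tau_nH_{x_n}}:\F_{x_n}\to\F_{x_0}.
\]
The pair $(h,H)$ is \emph{admissible} if $T_{h,H}$ is $\nu$-integrable.
\end{definition}

In \cite{KL} this map is written $\mathsf{hol}_{h,H}(\gamma^{-1})$. We extend it by zero to an operator on $\Omega$, whose trace therefore vanishes unless $\gamma$ is a loop.

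Admissibility asks only that the path integrals in the theorems make sense. It holds whenever $H\geq0$, because $T_{h,H}$ is then bounded and $\nu$ is finite. It is preserved by adding a constant $s\geq0$ to $H$, because
\begin{equation}\label{eq:mass}
T_{h,H+s}(\gamma)=e^{-s|\gamma|}\,T_{h,H}(\gamma).
\end{equation}

\subsection{The Gaussian free vector field}

For a positive definite operator $A$ on $\Omega$, let
\[
Z(A)=\int_\Omega e^{-\frac12(\varphi,A\varphi)}\,\dd\varphi ,
\]
and let $\Phi$ have density $Z(A)^{-1}e^{-\frac12(\varphi,A\varphi)}$. In an orthonormal eigenbasis of $A$, the coordinates of $\Phi$ are independent and centred. The coordinate attached to an eigenvalue $a$ has $\beta$ real components, each of variance $1/a$. Thus
\begin{equation}\label{eq:cov}
\Ex[\Phi\,(\Phi,\cdot)]=\beta A^{-1},\qquad \Ex[(\Phi,\Phi)]=\beta\Tr A^{-1}.
\end{equation}
For $A=\Delta_{h,H}$, we call $\Phi$ the \emph{Gaussian free vector field}, and write $Z_{h,H}$, $\Pb^{h,H}$ and $\Ex^{h,H}$ for its partition function, law and expectation.

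\subsection{Two classical formulas}\label{sec:classical}

Let $\cP$ be a Poissonian ensemble with $\sigma$-finite intensity $m$. Campbell's formula \cite[Chapter 3]{Kin} states that
\begin{equation}\label{eq:Campbell}
\Ex\prod_{\eta\in\cP}w(\eta)=\exp\int(w-1)\,\dd m
\end{equation}
in each of two cases: when $0\leq w\leq 1$, with the convention $e^{-\infty}=0$, and when $w$ is complex and $w-1$ is $m$-integrable.

Wick's formula \cite[Chapter 1]{Jan}, which is needed only in Section \ref{sec:Sym}, concerns centred, jointly Gaussian variables. If they are real, $\Ex[\xi_1\cdots\xi_{2k}]$ is the sum, over the pairings of $\{1,\ldots,2k\}$, of the products of $\Ex[\xi_i\xi_j]$ over the pairs. If they are complex and circularly symmetric, $\Ex\prod_{j=1}^k\xi_j\ol{\xi'_j}$ is the sum, over the permutations $\sigma$, of $\prod_j\Ex[\xi_j\ol{\xi'_{\sigma(j)}}]$.

\section{A covariant resolvent formula}\label{sec:resolvent}

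The following lemma is the only path integral that we compute.

\begin{lemma}\label{lem:resolvent}
If $(h,H)$ is admissible, then $\Delta_{h,H}$ is positive definite and
\[
\int T_{h,H}\,\dd\nu=\Delta_{h,H}^{-1}.
\]
\end{lemma}

\begin{proof}
Integrability on the paths without jumps forces $\Id+H$ to be positive definite. Hence $\int_0^\infty e^{-\tau}e^{-\tau H}\dd\tau=(\Id+H)^{-1}=:R$. By \eqref{eq:density}, the paths with $n$ jumps contribute $(RP)^nR$ to the integral. The sum $S$ of these contributions satisfies $S=R+RPS$, that is, $(\Id+H-P)S=\Id$.

The same applies to $H+s$, so the self-adjoint operator $\Delta_{h,H}+s$ is invertible for every $s\geq0$. Its eigenvalues at $s=0$ are therefore positive.
\end{proof}

\section{The theorems of Dynkin and Eisenbaum}\label{sec:DE}

In this section $(h,H)$ is admissible and $f\in\Omega$. Put $b=\Delta_hf$ and $m=\Delta_{h,H}^{-1}b$. For every $\psi\in\Omega$, expanding both sides shows that
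\[
(\psi-f,\Delta_h(\psi-f))+(\psi,H\psi)
=(\psi-m,\Delta_{h,H}(\psi-m))-\big(b,(\Delta_{h,H}^{-1}-\Delta_h^{-1})b\big).
\]
Writing $\Psi=\Phi+f$, we deduce that for every $F$ of polynomial growth,
\begin{equation}\label{eq:tilt}
\Ex^h\big[e^{-\frac12(\Psi,H\Psi)}F(\Psi)\big]=c\;\Ex^{h,H}[F(\Phi+m)],
\end{equation}
where
\begin{equation}\label{eq:c}
c=\Ex^h\big[e^{-\frac12(\Psi,H\Psi)}\big]
=\frac{Z_{h,H}}{Z_h}\,\exp\tfrac12\big(b,(\Delta_{h,H}^{-1}-\Delta_h^{-1})b\big).
\end{equation}
The next two theorems are the second and the first moment of \eqref{eq:tilt}.

\begin{theorem}[{\cite[Theorem 5.1]{KL}}]\label{thm:Dynkin}
For all $x,y\in\U$, as maps from $\F_y$ to $\F_x$,
\[
\Ex^h\big[e^{-\frac12(\Phi,H\Phi)}\,\Phi_x\langle\Phi_y,\cdot\rangle\big]
=\beta\;\Ex^h\big[e^{-\frac12(\Phi,H\Phi)}\big]\int T_{h,H}\,\dd\nu_{x,y}.
\]
\end{theorem}

\begin{proof}
Take $f=0$ and $F(\psi)=\psi\,(\psi,\cdot)$ in \eqref{eq:tilt}. By \eqref{eq:cov} and Lemma \ref{lem:resolvent}, the right-hand side is $c\beta\int T_{h,H}\,\dd\nu$. Extract the block $(x,y)$ and divide by $\lambda_y$.
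\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{KL}}]\label{thm:Eisenbaum}
With $\Psi=\Phi+f$, we have in $\Omega$
\[
\Ex^h\big[e^{-\frac12(\Psi,H\Psi)}\,\Psi\big]
=\Ex^h\big[e^{-\frac12(\Psi,H\Psi)}\big]\int T_{h,H}(\gamma)\,\Delta_hf\;\dd\nu(\gamma).
\]
\end{theorem}

\begin{proof}
Take $F(\psi)=\psi$ in \eqref{eq:tilt}. The right-hand side is $cm$, and $m=\int T_{h,H}\,b\;\dd\nu$ by Lemma \ref{lem:resolvent}.
\end{proof}

\section{The theorems of Le Jan and Sznitman}\label{sec:LJS}

\subsection{Integrating over the mass}

Loops enter the picture when we take the trace of the covariance.

\begin{proposition}\label{prop:mass}
Let $(h,H)$ and $(h',H')$ be admissible. Then $D=\Tr(T_{h,H}-T_{h',H'})$ is $\mu$-integrable, and
\[
\log\frac{Z_{h,H}}{Z_{h',H'}}=\frac\beta2\int D\,\dd\mu .
\]
\end{proposition}

\begin{proof}
On $\{|\gamma|\geq1\}$ we have $\mu\leq\nu$, so only the loops with $|\gamma|<1$ can spoil integrability. On those without jumps, $D=O(|\gamma|)$. On the others, $D$ is bounded and $\mu$ has mass at most $|\U|\int_0^1(1-e^{-t})\frac{\dd t}{t}$. So $D$ is $\mu$-integrable.

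By \eqref{eq:cov}, Lemma \ref{lem:resolvent} and \eqref{eq:mass}, for $s\geq 0$,
\[
-\frac{\dd}{\dd s}\log Z_{h,H+s}=\frac12\,\Ex^{h,H+s}[(\Phi,\Phi)]
=\frac\beta2\int e^{-s|\gamma|}\Tr T_{h,H}(\gamma)\,\dd\nu(\gamma),
\]
and likewise for $(h',H')$. The substitution $\varphi\mapsto\varphi/\sqrt s$ and dominated convergence give
\[
\frac{Z_{h,H+s}}{Z_{h',H'+s}}=\frac{Z(\Id+\Delta_{h,H}/s)}{Z(\Id+\Delta_{h',H'}/s)}\longrightarrow1\qquad(s\to\infty).
\]
We integrate over $s$ and use Fubini's theorem. Since $D$ vanishes off loops,
\[
\log\frac{Z_{h,H}}{Z_{h',H'}}
=\frac\beta2\int_0^\infty\!\!\int e^{-s|\gamma|}D(\gamma)\,\dd\nu(\gamma)\,\dd s
=\frac\beta2\int D\,\dd\mu .\qedhere
\]
\end{proof}

\subsection{Colours and amplitudes}

A \emph{colouring} is an orthogonal decomposition $\F_x=\bigoplus_{i\in I_x}\F_x^i$ of each fibre. Let $\pi_x^i$ be the corresponding projections, and let $\Col=\{(x,i):x\in\U,\ i\in I_x\}$. To a section $\varphi$ we attach the vector
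\[
q(\varphi)=\big(\tfrac12\|\pi_x^i\varphi_x\|^2\big)_{(x,i)\in\Col}.
\]

A \emph{coloured path} $\eta$ is a path $[\eta]$ together with a colour $i_k\in I_{x_k}$ for each $k=0,\ldots,n$. Its \emph{local time} $\ell(\eta)\in[0,\infty)^\Col$ and its \emph{amplitude} are
\[
\ell_x^i(\eta)=\frac1{\lambda_x}\sum_{k:(x_k,i_k)=(x,i)}\tau_k,
\qquad
a(\eta)=\pi_{x_0}^{i_0}\,h_{e_1}^{-1}\,\pi_{x_1}^{i_1}\cdots h_{e_n}^{-1}\,\pi_{x_n}^{i_n}.
\]
The amplitude is again viewed as an operator on $\Omega$. For an ensemble $\cP$ of coloured paths, set $\ell(\cP)=\sum_{\eta\in\cP}\ell(\eta)\in[0,\infty]^\Col$.

\begin{definition}
Let $f\in\Omega$ and $b=\Delta_hf$. Write $t^\pm=\max(\pm t,0)$. The $\sigma$-finite measures $\mu^\pm$ and $\nu_f^\pm$ on coloured paths are defined by
\begin{align*}
\int F\,\dd\mu^\pm&=\int\sum_{[\eta]=\gamma}F(\eta)\,\big(\re\Tr a(\eta)\big)^\pm\,\dd\mu(\gamma),\\
\int F\,\dd\nu_f^\pm&=\int\sum_{[\eta]=\gamma}F(\eta)\,\big(\re\,(b,a(\eta)b)\big)^\pm\,\dd\nu(\gamma).
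\end{align*}
\end{definition}

The trace of $a(\eta)$ vanishes unless $(x_n,i_n)=(x_0,i_0)$, so $\mu^\pm$ are carried by coloured loops. These four measures are the positive and negative parts of the two signed measures of \cite[Section 6]{KL}.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 6.6]{KL}}]\label{thm:main}
Fix a bundle over $\R$, $\C$ or $\bH$, a connection $h$, a colouring, and a section $f\in\Omega$. Let $\Phi$ have law $\Pb^h$. Let $\cL_\pm$ and $\cE_\pm$ be Poissonian ensembles with intensities $\frac\beta2\mu^\pm$ and $\frac12\nu_f^\pm$, and suppose that these five objects are independent. Then, in $[0,\infty]^\Col$,
\begin{align}
\ell(\cL_+\cup\cE_+)&\law q(\Phi+f)+\ell(\cL_-\cup\cE_-),\label{eq:main1}\\
q(\Phi)+\ell(\cE_+)&\law q(\Phi+f)+\ell(\cE_-).\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
For $u\in[0,\infty)^\Col$ and a random $Y\in[0,\infty]^\Col$, write $L[Y]=\Ex\,e^{-u\cdot Y}$, with $0\cdot\infty=0$. These numbers determine the law of $Y$, since they include all the moments of the bounded vector $(e^{-Y_x^i})$.

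Fix $u$, and consider the non-negative potential $H_x=\lambda_x^{-1}\sum_iu_x^i\pi_x^i$. Then $u\cdot q(\varphi)=\frac12(\varphi,H\varphi)$, so that \eqref{eq:c} reads
\begin{equation}\label{eq:field}
L[q(\Phi)]=\frac{Z_{h,H}}{Z_h},\qquad L[q(\Phi+f)]=e^{\theta}\,L[q(\Phi)],
\end{equation}
where $\theta=\frac12\big(b,(\Delta_{h,H}^{-1}-\Delta_h^{-1})b\big)$. Insert $e^{-\tau H_x}=\sum_ie^{-\tau u_x^i/\lambda_x}\pi_x^i$ in the definition of the twisted holonomy. With $g(\eta)=1-e^{-u\cdot\ell(\eta)}\geq0$, we get
\[
\sum_{[\eta]=\gamma}g(\eta)\,a(\eta)=T_h(\gamma)-T_{h,H}(\gamma).
\]
Apply a real linear form $\alpha$ to this finite sum, and move the negative terms to the right:
\begin{equation}\label{eq:split}
\sum_{[\eta]=\gamma}g(\eta)\,\alpha(a(\eta))^+
=\alpha\big(T_h(\gamma)-T_{h,H}(\gamma)\big)+\sum_{[\eta]=\gamma}g(\eta)\,\alpha(a(\eta))^- .
\end{equation}
We integrate \eqref{eq:split} twice: against $\frac\beta2\mu$ with $\alpha=\re\Tr$, and against $\frac12\nu$ with $\alpha(B)=\re\,(b,Bb)$. The middle term is integrable in both cases. Its integral is $-\log(Z_{h,H}/Z_h)$ in the first case, by Proposition \ref{prop:mass}, and $-\theta$ in the second, by Lemma \ref{lem:resolvent}. The two sums are non-negative, so we obtain two equalities in $[0,\infty]$. By Campbell's formula \eqref{eq:Campbell} with $w=1-g$, they say that
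\begin{equation}\label{eq:paths}
L[\ell(\cL_+)]=\frac{Z_{h,H}}{Z_h}\,L[\ell(\cL_-)],\qquad L[\ell(\cE_+)]=e^{\theta}\,L[\ell(\cE_-)].
\end{equation}
In view of \eqref{eq:field}, the product of these two identities gives \eqref{eq:main1}. The second one, multiplied by $L[q(\Phi)]$, gives \eqref{eq:main2}.
\end{proof}

With one colour per vertex and $f=0$, we obtain Theorem \ref{thm:intro}. If moreover the holonomy of every loop has a trace with non-negative real part, then $\cL_-$ is empty, and we recover \cite[Theorem 6.7]{KL}. For the trivial real line bundle, $f=0$ gives Le Jan's theorem and a constant $f$ gives Sznitman's.

\subsection{Two comments on the statement}\label{sec:comments}

\subsubsection*{Infinite local times}
With one colour per vertex the amplitudes are bounded, and $\mu^-$ and $\nu_f^\pm$ are finite. This can fail for finer colourings.

Take $\U=\{x\}$, with one looping edge at $x$, and let $\rho<1$ be the probability that a jump uses this edge, in either direction. Let $\F_x=\R^2$ be coloured by the coordinate axes, and let the holonomy of the edge be the rotation by $\pi/4$. By \eqref{eq:density}, the loops with $n\geq1$ jumps have $\mu$-mass $\rho^n/n$. Each of them has $2^n$ colourings with $i_n=i_0$, whose amplitudes have trace $\pm2^{-n/2}$. On the loops with $n$ jumps, $\mu^++\mu^-$ thus has mass $(\sqrt2\rho)^n/n$, while the masses of $\mu^+$ and $\mu^-$ differ by at most $2\rho^n/n$.

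For $\rho\geq1/\sqrt2$, both measures are therefore infinite on loops with jumps, and both ensembles $\cL_\pm$ have infinite total local time. The difference $\mu^+-\mu^-$ is then not a signed measure, and one cannot integrate against it as in \cite{KL}. This is the reason for separating the signs in \eqref{eq:split} before integrating.

\subsubsection*{Constants}
We have kept the density $e^{-\frac12(\varphi,\Delta\varphi)}$ of \cite{KL}. Its covariance is $\beta\Delta^{-1}$, whereas $\Delta^{-1}$ is used there. This accounts for the factors $\beta$ in Theorem \ref{thm:Dynkin} and $2^k$ in Theorem \ref{thm:Symanzik}.

The intensity of $\cE_\pm$ is printed in \cite{KL} as $\frac\beta2\nu_f^\pm$, but $\frac12\nu_f^\pm$ is forced. Indeed, take $\U=\{x\}$, rank $1$ and no looping edge. Then $\nu_f^-=0$, and an intensity $\kappa\nu_f^+$ gives $\Ex\,\ell(\cE_+)=\kappa\|f_x\|^2$. Taking expectations in \eqref{eq:main2} yields $\kappa=\frac12$. The printed intensity becomes correct if $f$ is replaced by $\sqrt\beta f$ in $q(\Phi+f)$.

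\section{Symanzik's formula}\label{sec:Sym}

Let $\mathbf P$ be a probability measure on admissible pairs $(h,H)$, with expectation $\mathbf E$. Let $\Ex^{\mathbf P}$ refer to the field whose density is proportional to $\mathbf E\,e^{-\frac12(\varphi,\Delta_{h,H}\varphi)}$. Let $\cL$ be a Poissonian ensemble of intensity $\frac{r\beta}2\mu$, independent of $(h,H)$, and put
\[
W=\prod_{\gamma\in\cL}\frac1r\Tr T_{h,H}(\gamma),
\qquad
\Gamma(f,f')=\int\big(f,T_{h,H}(\gamma)f'\big)\,\dd\nu(\gamma).
\]
As in \cite{KL}, we state the result over $\R$ and $\C$. A quaternionic bundle is covered by regarding it as a real one.

\begin{theorem}[{\cite[Theorem 7.3]{KL}}]\label{thm:Symanzik}
Let $f_j,f'_j$ be sections. If $\K=\R$, then
\[
\Ex^{\mathbf P}\prod_{j=1}^{2k}(f_j,\Phi)
=\frac{\mathbf E\otimes\Ex\big[W\sum_{\varpi}\prod_{\{i,j\}\in\varpi}\Gamma(f_i,f_j)\big]}{\mathbf E\otimes\Ex[W]},
\]
where $\varpi$ runs over the pairings of $\{1,\ldots,2k\}$. If $\K=\C$, then
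\[
\Ex^{\mathbf P}\prod_{j=1}^{k}(f_j,\Phi)(\Phi,f'_j)
=2^k\,\frac{\mathbf E\otimes\Ex\big[W\sum_{\sigma}\prod_{j=1}^k\Gamma(f_j,f'_{\sigma(j)})\big]}{\mathbf E\otimes\Ex[W]},
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,k\}$. These identities hold whenever the expectations converge absolutely, and in particular when $H\geq0$ almost surely.
\end{theorem}

\begin{proof}
Identify all the fibres with $\K^r$, and let $h'$ be the connection made of identity maps. Then $\Tr T_{h'}=r$ on loops. By \eqref{eq:Campbell} and Proposition \ref{prop:mass}, for fixed $(h,H)$,
\[
\Ex[W]=\exp\frac\beta2\int(\Tr T_{h,H}-r)\,\dd\mu=\frac{Z_{h,H}}{Z_{h'}}.
\]
The law of the field is the mixture of the laws $\Pb^{h,H}$ with weights proportional to $Z_{h,H}\,\dd\mathbf P$, hence to $\Ex[W]\,\dd\mathbf P$. Under $\Pb^{h,H}$, \eqref{eq:cov} and Lemma \ref{lem:resolvent} give $\Ex^{h,H}[(f,\Phi)(\Phi,f')]=\beta\,\Gamma(f,f')$, and Wick's formula concludes. When $H\geq0$, we have $|W|\leq1$, and $\Gamma(f,f')$ is bounded uniformly in $(h,H)$, so all the expectations converge absolutely.
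\end{proof}

\section*{Concluding remarks}

The five identities come from one Gaussian vector. Under the weight $e^{-\frac12(\Psi,H\Psi)}$, the mean of $\Psi=\Phi+f$ gives Eisenbaum's theorem and its covariance gives Dynkin's. The dependence of the normalising constant on $f$ gives Sznitman's. The trace of the covariance, integrated over the mass, gives Le Jan's theorem and Symanzik's formula.

In the example of Section \ref{sec:comments}, the identity \eqref{eq:main1} holds for large $\rho$ only because both sides are infinite. It would be interesting to find, in that regime, a description of $q(\Phi)$ by loops that involves only finite quantities.

\end{document}
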